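\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\Pb{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\EX{\mathbb{E}_{\mathbf X}}
\newcommand\R{\mathbb{R}}
\newcommand\Hs{\mathbb{H}}
\newcommand\pen{\mathrm{pen}}
\newcommand\tr{\operatorname{tr}}
\newcommand\tb{\widetilde\beta}
\newcommand\be{\bar\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Oracle Inequality for Adaptive Prediction in Functional Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunel, Mas and Roche showed that functional principal component regression, with its dimension chosen by penalized least squares, satisfies an oracle inequality for the prediction risk and reaches the minimax rates on ellipsoids. We give a short proof of both results, for known and unknown noise variance. It uses no contour integral, no spacing of the eigenvalues and no empirical process theory. Apart from textbook facts on operators, its only external tool is Burkholder's inequality. It also yields more: the independence of the principal component scores and the monotonicity condition on the eigenvalues can be dropped, the stronger form of the oracle inequality holds for every square integrable slope, and the rates hold for every regularity.
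\end{abstract}

\section*{Introduction}

Predicting a number from a curve is one of the basic problems of functional data analysis (see Ramsay and Silverman~\cite{RS}). The standard model for it is
\begin{equation}\label{model}
Y=\ip{\beta}{X}+\varepsilon ,
\end{equation}
where the predictor $X$ is a centred random element of $\Hs=\mathbb L^2([0,1])$, the slope $\beta\in\Hs$ is unknown, and the noise $\varepsilon$ is centred, has variance $\sigma^2$ and is independent of $X$. The slope solves $\Gamma\beta=\E[YX]$, where $\Gamma f=\E[\ip fX X]$ is the covariance operator. Since $\Gamma$ is compact, this equation has to be regularized.

Functional Principal Component Regression (FPCR) does so by fitting least squares on the first $m$ eigenfunctions of the empirical covariance operator. Cai and Hall~\cite{CH} and Hall and Horowitz~\cite{HH} obtained its rates for a well chosen $m$. For projections on a fixed basis, Cardot and Johannes~\cite{CJ} found the minimax rates and Comte and Johannes~\cite{CoJ} gave an adaptive procedure. Brunel, Mas and Roche~\cite{BMR} chose the dimension of FPCR from the data, and proved an oracle inequality for the prediction risk together with optimal rates. Their proof combines the model selection theorems of Baraud~\cite{Baraud} with resolvent expansions of the empirical eigenprojectors along two kinds of contours.

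Later work simplified the analysis of FPCR with a deterministic tuning parameter. Blanchard and M\"ucke~\cite{BM} treat it as a spectral regularization method. Wahl~\cite{Wahl} derives its rates on ellipsoids from the perturbation bounds of Rei\ss{} and Wahl~\cite{RW}, and Kim \textit{et al.}~\cite{Kim} give refined bounds for a fixed spectral threshold.

The works closest to ours are Celisse and Wahl~\cite{CW} and Hucker and Wahl~\cite{HW}. The first carries oracle inequalities for early stopping from the empirical norm to the prediction norm, by comparing the two norms up to a multiple of the norm of $\Hs$. The second applies this change of norm to FPCR in a fixed dimension. It bounds the probability that the comparison fails through the theorem of Koltchinskii and Lounici~\cite{KL}, which requires all linear forms in $X$ to be sub-Gaussian. None of these later papers treats the penalized estimator of~\cite{BMR}.

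In this paper we prove the two theorems of~\cite{BMR} from scratch, in three steps.
\begin{enumerate}
\item Given the design, the models are nested. Comparing the selected dimension with a fixed one gives the oracle inequality in the empirical norm, for both penalties at once.
\item We use the change of norm of~\cite{CW,HW} once, at a level $\mu$ which is below both $1/n$ and the retained empirical eigenvalues. This transfers the risk and the bias together. At this level the effective dimension is at most of order $n^{1-\alpha}$ for some $\alpha>0$. One trace moment of fixed order therefore suffices, and we bound it by the exchangeable pair argument of Mackey \textit{et al.}~\cite{MJCFT}.
\item For the rates, we compare the empirical space of dimension $m$ with the theoretical space of a smaller dimension $l$, as in~\cite{Wahl}. The relevant eigenvalues then differ by a factor of two, and a second moment computation is enough.
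\end{enumerate}
The individual devices are thus known. Our contribution is their arrangement into a short complete proof under fewer assumptions.

Section~\ref{estimation} recalls the estimator. Section~\ref{main} states the results and deduces them from three lemmas, which are proved in Section~\ref{proofs}. The Appendix recalls a classical moment inequality. The estimator is unchanged, so we refer to~\cite{BMR} for numerical results.

\section{Definition of the estimator}\label{estimation}

The data are $n\geq6$ independent copies $(Y_i,X_i)$ of $(Y,X)$. We write $\EX$ for the expectation given $\mathbf X=(X_1,\dots,X_n)$. The eigenvalues of $\Gamma$ are $\lambda_1\geq\lambda_2\geq\dots>0$, with an orthonormal basis of eigenfunctions $(\psi_j)_{j\geq1}$.

\subsection{Collection of models}

Let $\Gamma_nf=n^{-1}\sum_{i}\ip f{X_i}X_i$. Its eigenvalues are $\hat\lambda_1\geq\hat\lambda_2\geq\dots\geq0$, with an orthonormal basis of eigenfunctions $(\hat\psi_j)_{j\geq1}$ that depends on $\mathbf X$ only. The models are the spaces $\hat S_m=\mathrm{span}\{\hat\psi_1,\dots,\hat\psi_m\}$. We denote by $\hat\Pi_m$ the orthogonal projector onto $\hat S_m$, and by $\Pi_m$ the one onto $\mathrm{span}\{\psi_1,\dots,\psi_m\}$.

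The deterministic bound $D_n$ on the dimension is specified below. Put
\[
\mathfrak s_n=\frac2{n^2}\Big(1-\frac1{\ln^2n}\Big),\qquad
\hat N_n=\max\{N\leq D_n:\ \hat\lambda_N\geq\mathfrak s_n\}.
\]
Note that $n^{-2}\leq\mathfrak s_n\leq n^{-1}$ for $n\geq6$, and that $\hat N_n\leq n$ because $\Gamma_n$ has rank at most $n$. If no dimension qualifies, we set $\hat N_n=\hat m=0$ and $\tb=0$.

\subsection{Estimation on $\hat S_m$}

For $1\leq m\leq\hat N_n$, the contrast $\gamma_n(f)=n^{-1}\sum_i(Y_i-\ip f{X_i})^2$ has a unique minimizer $\hat\beta_m$ on $\hat S_m$. The final estimator is $\tb=\hat\beta_{\hat m}$, where $\hat m\in\{1,\dots,\hat N_n\}$ is given by one of the two following rules.

\subsection{Model selection with known noise variance}

Fix $\theta>0$. Set $\kappa=1+\theta$ and $D_n=\lfloor20\sqrt{n/\ln^3n}\rfloor$. The dimension $\hat m$ minimizes
\[
\gamma_n(\hat\beta_m)+\kappa\sigma^2\frac mn .
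\]

\subsection{Model selection with unknown noise variance}

Fix $\theta>4$ and $\delta>0$. Set $\kappa=\theta(1+\delta)$ and $D_n=\lfloor\min\{20\sqrt{n/\ln^3n},\ n/(\theta(1+2\delta))\}\rfloor$. The dimension $\hat m$ minimizes
\[
\gamma_n(\hat\beta_m)+\kappa\gamma_n(\hat\beta_m)\frac mn .
\]

In both cases $\kappa>1$ and $D_n\leq20\sqrt n$, and we write $\pen(m)=\kappa\sigma^2m/n$. Every statement below applies to both rules.

\section{Main results}\label{main}

The prediction error of $\tb$ is $\|\tb-\beta\|_\Gamma^2$, where $\|f\|_\Gamma^2=\ip{\Gamma f}f$. Its empirical version is defined through $\|f\|_{\Gamma_n}^2=\ip{\Gamma_nf}f$.

\subsection{Assumptions}

Let $\xi_j=\ip X{\psi_j}/\sqrt{\lambda_j}$ be the normalized scores, and let $\tau_s=\E|\varepsilon|^s$. We use two moment assumptions.
\begin{description}
\item[H1] $\tau_p<\infty$ for some $p>4$.
\item[H2] For some $b>0$, we have $\E[\xi_j^{2l}]\leq l!\,b^{l-1}$ for all integers $j,l\geq1$.
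\end{description}
The eigenvalues decay in one of two ways.
\begin{description}
\item[(P)] $c_P^{-1}j^{-a}\leq\lambda_j\leq c_Pj^{-a}$ for all $j\geq1$, where $a>1$ and $c_P\geq1$.
\item[(E)] $c_E^{-1}e^{-j^a}\leq\lambda_j\leq c_Ee^{-j^a}$ for all $j\geq1$, where $a>0$ and $c_E\geq1$.
\end{description}
In~\cite{BMR} it is further assumed that the scores are independent (\textbf{H3}) and that $j\lambda_j\ln^{1+\gamma}j$ is decreasing for some $\gamma>0$ (\textbf{H4}). We use neither.

The letter $C$ denotes constants that may depend on $\theta,\delta,\sigma$ and on the constants in the assumptions, but never on $n$, $m$ or $\beta$. Constants written $C_\kappa$ depend on $\kappa$ only.

\subsection{Upper-bound on the empirical risk}

\begin{proposition}\label{empirical}
Under \textbf{H1}, for all $1\leq m\leq D_n$, almost surely,
\[
\EX\|\tb-\beta\|_{\Gamma_n}^2\leq C_\kappa\Big(\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2+\pen(m)\Big)+\frac Cn\big(1+\|\beta\|^2\big).
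\]
\end{proposition}

\begin{proof}
If $m>\hat N_n$, then $\hat\lambda_{\hat N_n+1}<\mathfrak s_n$, so that $\|\beta-\hat\Pi_{\hat N_n}\beta\|_{\Gamma_n}^2\leq\|\beta\|^2/n$. This settles the case $\hat N_n=0$, and otherwise allows us to replace $m$ by $\hat N_n$. We may thus assume $m\leq\hat N_n$.

We work in $\R^n$ with the Euclidean norm $|\cdot|$. Write $\bar f=(\ip f{X_i})_{i\leq n}$, so that $|\bar f|^2=n\|f\|_{\Gamma_n}^2$ and the vector of responses is $\bar Y=\bar\beta+\be$. For $k\leq\hat N_n$, let $P_k$ be the orthogonal projector onto $\{\bar f:f\in\hat S_k\}$. These projectors are nested, and $P_k$ has rank $k$. The map $f\mapsto\bar f$ sends $\hat\beta_k$ to $P_k\bar Y$. It sends $\hat\Pi_k\beta$ to $P_k\bar\beta$, since $\Gamma_n$ is diagonal in the basis $(\hat\psi_j)$. Put
\[
B_k=|\bar\beta-P_k\bar\beta|^2=n\|\beta-\hat\Pi_k\beta\|^2_{\Gamma_n},\qquad V_k=|P_k\be|^2,\qquad L_k=|\bar Y-P_k\bar Y|^2 .
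\]
Then
\begin{equation}\label{pyth}
n\|\hat\beta_k-\beta\|_{\Gamma_n}^2=|P_k\bar Y-\bar\beta|^2=B_k+V_k ,
\end{equation}
and $\hat m$ minimizes $L_k+\pi_k$, where $\pi_k=\kappa k\sigma^2$ or $\pi_k=\kappa kL_k/n$ according to the rule.

\emph{The penalty.} For both rules there is a variable $W\geq0$ such that
\begin{equation}\label{penalty}
\EX\pi_m\leq\kappa(B_m+\sigma^2m),\qquad \pi_k\geq\kappa\sigma^2k-W\ \text{ for all }k\leq\hat N_n,\qquad\EX W\leq C .
\end{equation}
For the first rule take $W=0$. For the second, the first bound follows from $\EX L_m=B_m+(n-m)\sigma^2$ and $m\leq n$. Next, let $P$ be the projector onto the space spanned by $\bar\beta$ and the range of $P_{\hat N_n}$. Then $L_k\geq|\bar Y-P\bar Y|^2=|\be|^2-|P\be|^2$, so we can take
\[
W=\frac{\kappa D_n}n\Big(\big||\be|^2-n\sigma^2\big|+|P\be|^2\Big).
\]
Indeed $\EX W\leq\kappa D_nn^{-1}\big(\sqrt{n\tau_4}+(D_n+1)\sigma^2\big)\leq C$, because $D_n\leq20\sqrt n$.

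\emph{The comparison.} Let $\rho=\kappa^{1/4}>1$ and $\zeta=\max_{k\leq\hat N_n}(V_k-\rho^2\sigma^2k)_+$. Lemma~\ref{maximal} below gives $\EX\zeta\leq C$.

If $\hat m\leq m$, then $|P_m\bar Y-P_{\hat m}\bar Y|^2=L_{\hat m}-L_m\leq\pi_m$. By~\eqref{pyth} and the triangle inequality,
\[
B_{\hat m}+V_{\hat m}\leq2(B_m+V_m)+2\pi_m .
\]

If $\hat m>m$, then $B_{\hat m}\leq B_m$. Moreover, since $|x+y|^2\leq\rho|x|^2+\frac\rho{\rho-1}|y|^2$,
\[
\pi_{\hat m}-\pi_m\leq L_m-L_{\hat m}=|(P_{\hat m}-P_m)(\be+\bar\beta)|^2\leq\rho V_{\hat m}+\frac\rho{\rho-1}B_m .
\]
On the other hand, $\pi_{\hat m}\geq\rho^4\sigma^2\hat m-W\geq\rho^2(V_{\hat m}-\zeta)-W$. Hence
\[
(\rho^2-\rho)V_{\hat m}\leq\pi_m+\frac\rho{\rho-1}B_m+W+\rho^2\zeta .
\]

In both cases $B_{\hat m}+V_{\hat m}\leq C_\kappa(B_m+V_m+\pi_m+W+\zeta)$. We apply $\EX$, use $\EX V_m=\sigma^2m$ and~\eqref{penalty}, and divide by $n$.
\end{proof}

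The proof used the following fact, which is established in Section~\ref{proof:maximal}.

\begin{lemma}\label{maximal}
Assume \textbf{H1} and let $\rho>1$. Let $P_1,\dots,P_N$ be deterministic nested orthogonal projectors of $\R^n$, with $P_k$ of rank $k$. Then
\[
\E\max_{k\leq N}\big(|P_k\be|^2-\rho^2\sigma^2k\big)_+
\]
is bounded by a constant depending only on $\rho,p,\tau_p$ and $\sigma$.
\end{lemma}

\subsection{Oracle inequality}

\begin{theorem}\label{oracle}
Assume \textbf{H1}, \textbf{H2}, and \textbf{(P)} or \textbf{(E)}. For all $\beta\in\Hs$ and $n\geq6$,
\[
\E\|\tb-\beta\|_\Gamma^2\leq C_\kappa\min_{1\leq m\leq D_n}\Big(\E\|\beta-\hat\Pi_m\beta\|_\Gamma^2+\pen(m)\Big)+\frac Cn\big(1+\|\beta\|^2\big).
\]
\end{theorem}

\begin{remark}
This contains both assertions of Theorem~1 in~\cite{BMR}, where the minimum runs over the subset $\{m\leq D_n:\lambda_m\geq n^{-2}\}$. The first assertion there has the additional term $\E\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2$ inside the minimum. The second removes that term when $\beta$ lies in the ellipsoid $\mathcal W_r^R$ defined in Section~\ref{sec:rates}, with $a+r>2$ in case \textbf{(P)}.
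\end{remark}

The passage from Proposition~\ref{empirical} to the theorem rests on a single event, described by the next lemma and studied in Section~\ref{proof:norms}.

\begin{lemma}\label{norms}
Assume \textbf{H2}, and \textbf{(P)} or \textbf{(E)}. There are a number $\mu\in(0,1/n]$ and an event $\Omega_n$, depending on $\mathbf X$ only, such that $\Pb(\Omega_n^\complement)\leq Cn^{-3}$ and, on $\Omega_n$:
\begin{enumerate}
\item[(i)] $\big|\|f\|_{\Gamma_n}^2-\|f\|_\Gamma^2\big|\leq\frac12\big(\|f\|_\Gamma^2+\mu\|f\|^2\big)$ for all $f\in\Hs$;
\item[(ii)] $\hat\lambda_j\geq\mu$ for all $j\leq\hat N_n$;
\item[(iii)] $\hat\lambda_j\leq\frac32\lambda_j+\frac12\mu$ for all $j$, and in case \textbf{(P)}, $\hat\lambda_j\leq2\lambda_j$ for all $j\leq D_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{oracle}]
Let $g=\tb-\hat\Pi_{\hat m}\beta$, which is zero if $\hat m=0$. The error $\tb-\beta$ is the orthogonal sum of $g\in\hat S_{\hat m}$ and $\hat\Pi_{\hat m}\beta-\beta$, and $\bar g=P_{\hat m}\be$. Together with~\eqref{pyth}, this gives
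\[
\|\tb-\beta\|^2\leq\|\beta\|^2+\|g\|^2,\qquad
\hat\lambda_{\hat m}\|g\|^2\leq\|g\|_{\Gamma_n}^2\leq\min\Big\{\|\tb-\beta\|_{\Gamma_n}^2,\ \frac{|\be|^2}n\Big\}.
\]
On $\Omega_n$, parts (i) and (ii) of Lemma~\ref{norms} then yield
\[
\|\tb-\beta\|_\Gamma^2\leq2\|\tb-\beta\|_{\Gamma_n}^2+\mu\|\tb-\beta\|^2\leq3\|\tb-\beta\|_{\Gamma_n}^2+\frac{\|\beta\|^2}n .
\]
For any design we have $\hat\lambda_{\hat m}\geq n^{-2}$ when $\hat m\geq1$, and therefore
\begin{equation}\label{crude}
\EX\|\tb-\beta\|_\Gamma^2\leq\lambda_1\big(\|\beta\|^2+n^2\sigma^2\big).
\end{equation}
We use Proposition~\ref{empirical} on $\Omega_n$, and~\eqref{crude} on its complement, whose probability is at most $Cn^{-3}$. For all $1\leq m\leq D_n$ we obtain
\begin{equation}\label{key}
\E\|\tb-\beta\|_\Gamma^2\leq C_\kappa\Big(\E\big[\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2\mathbf 1_{\Omega_n}\big]+\pen(m)\Big)+\frac Cn\big(1+\|\beta\|^2\big).
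\end{equation}
Finally, on $\Omega_n$, part (i) gives $\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2\leq\frac32\|\beta-\hat\Pi_m\beta\|_\Gamma^2+\|\beta\|^2/(2n)$.
\end{proof}

\subsection{Convergence rates}\label{sec:rates}

For $r\geq0$ and $R>0$, let $\mathcal W_r^R=\{f\in\Hs:\sum_jj^r\ip f{\psi_j}^2\leq R^2\}$.

\begin{theorem}\label{rates}
Assume \textbf{H1} and \textbf{H2}. For all $r\geq0$, $R>0$ and $n\geq6$,
\[
\sup_{\beta\in\mathcal W_r^R}\E\|\tb-\beta\|_\Gamma^2\leq
\begin{cases}
C'\,n^{-(a+r)/(a+r+1)}&\text{under \textbf{(P)}},\\
C'\,n^{-1}(\ln n)^{1/a}&\text{under \textbf{(E)}},
\end{cases}
\]
where $C'$ does not depend on $n$.
\end{theorem}

\begin{remark}
This is Theorem~2 of~\cite{BMR} without the restriction $a+r>2$. As noted there, for Gaussian noise these rates match the lower bounds of~\cite{CJ}.
\end{remark}

The polynomial case needs one more estimate, proved in Section~\ref{proof:bias}.

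\begin{lemma}\label{bias}
Under \textbf{H2}, for all $l,m\geq1$ and $\beta\in\Hs$,
\[
\E\Big[\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2\mathbf 1_{\{\hat\lambda_{m+1}\leq\lambda_l/2\}}\Big]\leq2\|\beta-\Pi_l\beta\|_\Gamma^2+8b\tr(\Gamma)\|\beta\|^2\,\frac ln .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{rates}]
Every $\beta\in\mathcal W_r^R$ satisfies $\|\beta\|\leq R$. By~\eqref{crude}, it is enough to consider large $n$.

In case \textbf{(P)}, fix an integer $K$ with $K^a\geq4c_P^2$. Take $l=\lceil n^{1/(a+r+1)}\rceil$ and $m=Kl$, so that $\lambda_m\leq\lambda_l/4$. Since $a+r+1>2$, we have $m\leq D_n$ for large $n$. On $\Omega_n$, Lemma~\ref{norms}(iii) gives $\hat\lambda_{m+1}\leq\hat\lambda_m\leq2\lambda_m\leq\lambda_l/2$. Also $\|\beta-\Pi_l\beta\|_\Gamma^2\leq c_PR^2l^{-a-r}$. By~\eqref{key} and Lemma~\ref{bias}, the risk is at most a constant times $l^{-a-r}+l/n$, which is of the announced order.

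In case \textbf{(E)}, take $m=\lceil(\ln n)^{1/a}\rceil$. Then $\lambda_m\leq c_E/n$, and $m\leq D_n$ for large $n$. On $\Omega_n$, Lemma~\ref{norms}(iii) gives $\|\beta-\hat\Pi_m\beta\|_{\Gamma_n}^2\leq\hat\lambda_mR^2\leq2c_ER^2/n$. We conclude by~\eqref{key}.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{maximal}}\label{proof:maximal}

We may assume $\sigma>0$. The variables $V_k=|P_k\be|^2$ increase with $k$, so it is enough to control them on a geometric grid. This is the usual peeling device; the benefit of ordered families in model selection is classical (see Kneip~\cite{Kneip}).

For $l\geq1$ put $k_l=\min\{\lfloor\rho^l\rfloor,N\}$. Given $1\leq k\leq N$, choose $l$ with $\rho^{l-1}\leq k<\rho^l$. Then $k\leq k_l$ and $\rho^2k\geq\rho^{l+1}\geq k_l+(\rho-1)\rho^l$. Hence
\[
\max_{k\leq N}(V_k-\rho^2\sigma^2k)_+\leq\sum_{l\geq1}\Big(V_{k_l}-\sigma^2k_l-(\rho-1)\sigma^2\rho^l\Big)_+ .
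\]
For $t>0$ we have $(x-t)_+\leq|x|^{p/2}t^{1-p/2}$. Whittle's inequality (Lemma~\ref{whittle} in the Appendix) gives $\E|V_{k_l}-\sigma^2k_l|^{p/2}\leq c(p)\tau_p\rho^{lp/4}$. The expectation of the maximum is thus at most
\[
c(p)\,\tau_p\big((\rho-1)\sigma^2\big)^{1-p/2}\sum_{l\geq1}\rho^{l(1-p/4)} ,
\]
and the series converges because $p>4$.\qed

\begin{remark}
Summing over all dimensions, as in the proof of Proposition~1 of~\cite{BMR}, leads to the series $\sum_mm^{2-p/2}$, which converges only for $p>6$. The grid is what gives the whole range $p>4$ of \textbf{H1}.
\end{remark}

\subsection{Proof of Lemma~\ref{norms}}\label{proof:norms}

For an operator $T$, let $\|T\|_\infty$ be the operator norm and $\|T\|_q=(\tr|T|^q)^{1/q}$ the Schatten norm. For $z\in\Hs$, let $z\otimes z$ be the operator $f\mapsto\ip fzz$. The next lemma is a variant of Rudelson's inequality~\cite{Rudelson}. Its proof follows the method of~\cite{MJCFT}, and we give it in full.

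\begin{lemma}\label{trace}
Let $q\geq4$ be an even integer. Let $Z_1,\dots,Z_n$ be i.i.d.\ in $\Hs$, with $\E\|Z_1\|^{2q}<\infty$. Suppose that $\Sigma=\E[Z_1\otimes Z_1]$ satisfies $\|\Sigma\|_\infty\leq1$, and put
\[
d=\tr\Sigma,\qquad A=\frac1n\sum_{i=1}^nZ_i\otimes Z_i-\Sigma,\qquad h=\frac{4q(2n)^{2/q}}n\big(\E\|Z_1\|^{2q}\big)^{1/q}.
\]
Then $x:=(\E\tr A^q)^{1/q}\leq h+\sqrt{hd^{1/q}}$.
\end{lemma}

\begin{proof}
Let $S,T$ be selfadjoint trace class operators, with orthonormal eigenbases $(u_j)$, $(v_k)$ and eigenvalues $(s_j)$, $(t_k)$. The mean value theorem gives
\begin{align}
\tr\big[(S-T)(S^{q-1}-T^{q-1})\big]&=\sum_{j,k}(s_j-t_k)(s_j^{q-1}-t_k^{q-1})\ip{u_j}{v_k}^2\nonumber\\
&\leq q\sum_{j,k}(s_j-t_k)^2(s_j^{q-2}+t_k^{q-2})\ip{u_j}{v_k}^2\nonumber\\
&=q\tr\big[(S-T)^2(S^{q-2}+T^{q-2})\big].\label{meanvalue}
\end{align}

Since $\|Z_1\otimes Z_1\|_q=\|Z_1\|^2$, the number $x$ is finite, and by H\"older's inequality so are the expectations below. Let $(Z_i')$ be an independent copy of $(Z_i)$, and set
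\[
U_i=\frac1nZ_i\otimes Z_i,\qquad U_i'=\frac1nZ_i'\otimes Z_i',\qquad A_i=A-U_i+U_i' .
\]
The conditional expectation of $\sum_i(A-A_i)$ given $Z_1,\dots,Z_n$ is $A$. Swapping $Z_i$ and $Z_i'$ exchanges $A$ and $A_i$. These two facts and~\eqref{meanvalue} give
\begin{align*}
x^q=\sum_i\E\tr\big[(A-A_i)A^{q-1}\big]&=\frac12\sum_i\E\tr\big[(A-A_i)(A^{q-1}-A_i^{q-1})\big]\\
&\leq q\sum_i\E\tr\big[(U_i-U_i')^2A^{q-2}\big].
\end{align*}
Put $M=n^{-1}\max_i\max\{\|Z_i\|^2,\|Z_i'\|^2\}$ and $G=\sum_i(U_i+U_i')$. In the order of selfadjoint operators,
\[
(U_i-U_i')^2\leq2U_i^2+2U_i'^2\leq2M(U_i+U_i'),
\]
and $A^{q-2}\geq0$. Hence $x^q\leq2q\,\E[M\tr(GA^{q-2})]$. As $G$ has rank at most $2n$, H\"older's inequality for traces gives
\[
\tr(GA^{q-2})\leq\|G\|_{q/2}\|A\|_q^{q-2}\leq(2n)^{1/q}\|G\|_q\|A\|_q^{q-2}.
\]
Now $\E M^q\leq2n\cdot n^{-q}\,\E\|Z_1\|^{2q}$. Also, $G$ is the sum of two copies of $A+\Sigma$, and $\tr\Sigma^q\leq d$, so $(\E\|G\|_q^q)^{1/q}\leq2(x+d^{1/q})$. H\"older's inequality for expectations, with exponents $q$, $q$ and $q/(q-2)$, then yields
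\[
x^q\leq h\,(x+d^{1/q})\,x^{q-2}.
\]
Thus $x^2\leq hx+hd^{1/q}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{norms}]
We first choose $\mu\leq1/n$ so that the effective dimension $d=\sum_j\lambda_j/(\lambda_j+\mu)$ satisfies $d\leq Cn^{1-\alpha}$, for some $\alpha\in(0,1/2]$ depending only on $a$.
\begin{itemize}
\item Under \textbf{(P)}, take $\mu=(3c_P20^a)^{-1}n^{-(a+1)/2}$. Then
\[
d\leq\int_0^\infty\min\Big\{1,\frac{c_P}{\mu t^a}\Big\}dt=\frac a{a-1}\Big(\frac{c_P}\mu\Big)^{1/a}=Cn^{1-\alpha},\qquad\alpha=\frac{a-1}{2a}.
\]
Moreover $\lambda_j\geq3\mu$ for all $j\leq D_n$, because $D_n\leq20\sqrt n$.
\item Under \textbf{(E)}, take $\mu=n^{-2}$. Then $d\leq\sum_j(\lambda_j/\mu)^{1/4}\leq C\sqrt n$, so $\alpha=1/2$ works.
\end{itemize}
Apply Lemma~\ref{trace} to $Z_i=(\Gamma+\mu I)^{-1/2}X_i$, with $q$ the smallest even integer such that $q\geq9/\alpha$. Here $\Sigma=\Gamma(\Gamma+\mu I)^{-1}$ has norm at most $1$ and trace $d$, and
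\[
A=(\Gamma+\mu I)^{-1/2}(\Gamma_n-\Gamma)(\Gamma+\mu I)^{-1/2}.
\]
The variable $\|Z_1\|^2$ is distributed as $\sum_j\xi_j^2\lambda_j/(\lambda_j+\mu)$. By Minkowski's inequality and \textbf{H2}, $(\E\|Z_1\|^{2q})^{1/q}\leq(q!\,b^{q-1})^{1/q}d$. Therefore both $h$ and $hd^{1/q}$ are at most $Cn^{3/q-\alpha}\leq Cn^{-2\alpha/3}$, and $x\leq Cn^{-\alpha/3}$. The event $\Omega_n=\{\|A\|_\infty\leq1/2\}$ thus satisfies
\[
\Pb(\Omega_n^\complement)\leq2^q\,\E\tr A^q\leq Cn^{-\alpha q/3}\leq Cn^{-3}.
\]

On $\Omega_n$, evaluating the quadratic form of $A$ at $(\Gamma+\mu I)^{1/2}f$ gives (i). The min-max principle then gives
\[
\tfrac12(\lambda_j-\mu)\leq\hat\lambda_j\leq\tfrac12(3\lambda_j+\mu)\qquad\text{for all }j\geq1 .
\]
Under \textbf{(P)}, this and $\lambda_j\geq3\mu$ for $j\leq D_n$ prove (ii) and (iii). Under \textbf{(E)}, it proves (iii), while (ii) holds because $\mathfrak s_n\geq\mu$.
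\end{proof}

\subsection{Proof of Lemma~\ref{bias}}\label{proof:bias}

Let $Q=I-\hat\Pi_m$. We start from the standard identity (see \cite{HH,RW})
\[
(\hat\lambda_k-\lambda_j)\ip{\psi_j}{\hat\psi_k}=\ip{(\Gamma_n-\Gamma)\psi_j}{\hat\psi_k}.
\]
On the event $F=\{\hat\lambda_{m+1}\leq\lambda_l/2\}$ we have $\hat\lambda_k\leq\lambda_j/2$ whenever $j\leq l$ and $k>m$. So, on $F$ and for $j\leq l$,
\[
\|Q\psi_j\|_{\Gamma_n}^2=\sum_{k>m}\frac{\hat\lambda_k}{(\lambda_j-\hat\lambda_k)^2}\ip{(\Gamma_n-\Gamma)\psi_j}{\hat\psi_k}^2\leq\frac2{\lambda_j}\|(\Gamma_n-\Gamma)\psi_j\|^2 .
\]
The vector $(\Gamma_n-\Gamma)\psi_j$ is a centred mean of $n$ i.i.d.\ terms, and $\E[\xi_j^2\xi_k^2]\leq2b$ by \textbf{H2} and the Cauchy--Schwarz inequality. Hence
\[
\E\|(\Gamma_n-\Gamma)\psi_j\|^2\leq\frac1n\E\big[\ip X{\psi_j}^2\|X\|^2\big]\leq\frac{2b\lambda_j\tr(\Gamma)}n .
\]
By the Cauchy--Schwarz inequality again,
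\[
\E\big[\|Q\Pi_l\beta\|_{\Gamma_n}^2\mathbf 1_F\big]\leq\|\beta\|^2\sum_{j\leq l}\E\big[\|Q\psi_j\|_{\Gamma_n}^2\mathbf 1_F\big]\leq4b\tr(\Gamma)\|\beta\|^2\,\frac ln .
\]
Finally $\|Qf\|_{\Gamma_n}\leq\|f\|_{\Gamma_n}$ for all $f$, and $\beta-\Pi_l\beta$ is deterministic, so
\[
\E\|Q(\beta-\Pi_l\beta)\|_{\Gamma_n}^2\leq\E\|\beta-\Pi_l\beta\|_{\Gamma_n}^2=\|\beta-\Pi_l\beta\|_\Gamma^2 .
\]
The lemma follows by writing $Q\beta=Q\Pi_l\beta+Q(\beta-\Pi_l\beta)$.\qed

\appendix
\section{Moments of quadratic forms}

The following is a special case of Theorem~2 of Whittle~\cite{Whittle}. We include the usual short derivation.

\begin{lemma}\label{whittle}
Let $p\geq4$, and let $P$ be a deterministic orthogonal projector of $\R^n$ of rank $k$. Then
\[
\E\big||P\be|^2-\sigma^2k\big|^{p/2}\leq c(p)\,\tau_p\,k^{p/4},
\]
where $c(p)$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $s=p/2\geq2$. Burkholder's inequality~\cite{Burkholder}, followed by Minkowski's, states that martingale differences $(d_i)$ satisfy $\|\sum_id_i\|_{L^s}^2\leq c_s\sum_i\|d_i\|_{L^s}^2$, with $c_s$ depending only on $s$. We have $|P\be|^2-\sigma^2k=\sum_id_i$ for the martingale differences
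\[
d_i=P_{ii}(\varepsilon_i^2-\sigma^2)+2\varepsilon_i\sum_{j<i}P_{ij}\varepsilon_j .
\]
The inner sum is independent of $\varepsilon_i$. Applying the inequality to it gives $\|d_i\|_{L^s}^2\leq8(1+c_s)\tau_p^{4/p}\sum_jP_{ij}^2$. We apply the inequality once more to $\sum_id_i$ and use $\sum_{i,j}P_{ij}^2=k$.
\end{proof}

\end{document}
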